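\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\title{Counting intersecting families of a given size and pairs of cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A family of $k$-subsets of $\{1,\ldots,n\}$ is {\it intersecting} if it has no two disjoint members, and {\it trivial} if its members share an element. By recent results of Yang and Li, almost all intersecting families are trivial when $n\ge 2k+2$ and $k\to\infty$. We consider families with a prescribed number $m$ of members. For $n\ge 2k+1$ and $k\ge C\sqrt n\ln n$ we find the sharp threshold in $m$ for triviality, the proportion of trivial families in the critical window, and the asymptotic number of non-trivial families in and above that window. We also extend the formulas of Frankl and Kupavskii for the number of non-trivial intersecting families and of pairs of cross-intersecting families to the optimal ranges $n\ge 2k+2$ and $n\ge a+b+2$.
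\end{abstract}
MSC classification: 05D05, 05A16

\section{Introduction}

A family of $k$-subsets of $[n]=\{1,\ldots,n\}$ is {\it intersecting} if no two of its members are disjoint. It is {\it trivial} if some element lies in all its members. Families $A\subset\binom{[n]}a$ and $B\subset\binom{[n]}b$ are {\it cross-intersecting} if every member of $A$ meets every member of $B$. For $n>2k$ put
$$D:=\binom{n-1}{k-1},\qquad d:=\binom{n-k-1}{k-1}.$$
The {\it star} of all $k$-sets containing a given element has $D$ members, and a $k$-set outside the star is disjoint from $d$ of them. Two classical theorems describe the largest intersecting families.

\begin{thm}[Erd\H os, Ko, Rado \cite{EKR}]
For $n>2k$, an intersecting family in $\binom{[n]}k$ has at most $D$ members.
\end{thm}

\begin{thm}[Hilton, Milner \cite{HM}]\label{hm}
For $n>2k$, a non-trivial intersecting family in $\binom{[n]}k$ has at most $D-d+1$ members.
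\end{thm}

The corresponding counting problem was studied by Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDD}. Let $I(n,k)$ be the number of intersecting families in $\binom{[n]}k$, and $I(n,k,\ge1)$ the number of non-trivial ones. Let $CI(n,a,b)$ be the number of cross-intersecting pairs $A\subset\binom{[n]}a$, $B\subset\binom{[n]}b$. Put $\delta_{ab}=1$ if $a=b$, and $\delta_{ab}=0$ otherwise.

\begin{thm}[Frankl, Kupavskii \cite{FK}]\label{fk}
If $a\le b$, $a\to\infty$ and $n\ge a+b+2\sqrt{b\log b}$, then
\begin{equation}\label{ci}CI(n,a,b)=(1+\delta_{ab}+o(1))2^{\binom nb}.\end{equation}
If $k\to\infty$ and $n\ge 2k+2+2\sqrt{k\log k}$, then
\begin{align}
\label{i1}I(n,k)&=(n+o(1))2^D,\\
\label{i2}I(n,k,\ge1)&=(1+o(1))\,n\binom{n-1}k2^{D-d}.
\end{align}
\end{thm}

Formula \eqref{i1} was obtained in a similar range in \cite{BDL}. It was extended to $n\ge 2k+100\ln k$ by Balogh, Garcia, Li and Wagner \cite{BGLW}, to $n\ge2k+3$ by Yang \cite{Y}, and to $n=2k+2$ by Li \cite{Li}. Li also found the asymptotics of $I(2k+1,k)$, which shows that \eqref{i1} and \eqref{i2} fail for $n=2k+1$. These extensions of \eqref{i1} show that $I(n,k,\ge1)=o(2^D)$, but do not give its asymptotics. We first prove \eqref{ci} and \eqref{i2} in the optimal ranges.

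\begin{thm}\label{cross}
Let $1\le a\le b$, $b\to\infty$ and $2\le n-a-b=o(b)$. The number of cross-intersecting pairs in which both families are non-empty is
\begin{equation}\label{ci2}(1+\delta_{ab}+o(1))\binom na2^{\binom nb-\binom{n-a}b}.\end{equation}
Consequently, \eqref{ci} holds whenever $a\le b$, $a\to\infty$ and $n\ge a+b+2$.
\end{thm}

For $a=b$ and $n=a+b+1$, the pairs with $|A|=1$ already outnumber the right-hand side of \eqref{ci}.

\begin{thm}\label{dense}
Formula \eqref{i2} holds whenever $k\to\infty$ and $n\ge2k+2$.
\end{thm}

All these statements are governed by families with about $D/2$ members. Our main result treats each size separately. Let $I_m(n,k,\ge1)$ be the number of non-trivial intersecting families with exactly $m$ members, and put
$$\mu=\mu(m):=\binom{n-1}k\binom{D-d}{m-1}\Big/\binom Dm.$$
This is the expected number of sets outside a star that meet each of $m$ random members of the star.

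\begin{thm}\label{main}
There is an absolute constant $C_0$ with the following property. Let $n\to\infty$, $n\ge2k+1$, $k\ge C_0\sqrt n\ln n$ and $2\log_2n\le m\le D$. Then the proportion of trivial families among the intersecting families with $m$ members is $e^{-\mu}+o(1)$. Moreover, if $\mu=O(1)$, then
\begin{equation}\label{im}I_m(n,k,\ge1)=(1+o(1))\,n\binom Dm(e^\mu-1).\end{equation}
\end{thm}

For $\mu\to0$ the right-hand side is $(1+o(1))n\binom{n-1}k\binom{D-d}{m-1}$, which is the analogue of \eqref{i2} for a single size. The transition is located as follows.

\begin{cor}\label{thr}
Under the assumptions of Theorem~\ref{main}, put
$$m_0:=\tfrac34D\quad\text{if }n=2k+1,\qquad m_0:=\frac Dd\ln\frac Dd\quad\text{if }n\ge2k+2,$$
and fix $\eps>0$. Almost all intersecting families with $m$ members are trivial if $m\ge(1+\eps)m_0$, and almost all are non-trivial if $m\le(1-\eps)m_0$.
\end{cor}

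For example, $m_0\sim(4\ln2)D/k$ for $n=2k+2$. Corollary~\ref{thr} is a counterpart of the theorem of Osthus, Pr\"omel and Taraz \cite{OPT} on the number of edges at which triangle-free graphs become typically bipartite. For the remaining values of $k$ we do not determine the sharp threshold, but we prove an upper bound.

\begin{thm}\label{small}
There is an absolute constant $C$ such that if $n\to\infty$, $2\le k\le C_0\sqrt n\ln n$ and $C\frac Dd\ln^2n\le m\le D$, then almost all intersecting families with $m$ members are trivial.
\end{thm}

The proofs use graph containers, which go back to Kleitman and Winston \cite{KW} and Sapozhenko \cite{S}. Containers were combined with the spectrum of the Kneser graph in \cite{BDD}, and with the removal lemma of Das and Tran in \cite{Y,Li}. They were combined with nets in eigenspaces, for algorithmic purposes, in \cite{CDKP}. We pass from weighted counts to a fixed size by a local limit theorem, as was done for the hypercube in \cite{JPP}. For related weighted results on regular bipartite graphs, see Hadas and Peled \cite{HP}. The main point here is to measure a family by a potential $\Phi$ of its best sparse container, and to encode a container at a cost proportional to that potential.

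Theorem~\ref{cross} is proved in Section~\ref{s2}, and the other results in Section~\ref{s3}.

\section{Cross-intersecting families}\label{s2}

We regard families as vertex sets in graphs where disjoint sets are adjacent. For a vertex set $S$, we write $N(S)$ for its neighbourhood, $e(S)$ for the number of edges inside it, $\deg_S(v)$ for the number of neighbours of $v$ in it, and $\one_S$ for its indicator vector. For $\lambda>0$ put
$$p:=\frac\lambda{1+\lambda},\qquad \ell:=\ln(1+\lambda),\qquad z(S):=\sum_{F\subset S\text{ independent}}\lambda^{|F|}.$$
Note that $p\le\ell$, and that $p\ge\ell/2$ if $\lambda\le1$.

\begin{lem}\label{jan}
If $S$ induces a graph of maximum degree at most $h$, where $h\ge1$ and $\ell h\ge1$, then $z(S)\le(1+\lambda)^{|S|-e(S)/(10h)}$.
\end{lem}
\begin{proof}
The ratio $z(S)/(1+\lambda)^{|S|}$ is the probability that a $p$-random subset of $S$ is independent. If $\lambda\ge1$, take a matching with at least $e(S)/(2h)$ edges and use $1-p^2\le(1+\lambda)^{-1/5}$.

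If $\lambda<1$, use Janson's inequality \cite[Theorem 2.18]{JLR}. It bounds the probability by $\exp(-E^2/\bar E)$, where $E=p^2e(S)$ is the expected number of edges in the random subset and $\bar E\le E(1+2ph)$ is the expected number of ordered pairs of equal or adjacent edges in it. Since $ph\ge1/2$, we have $E^2/\bar E\ge pe(S)/(4h)\ge\ell e(S)/(8h)$.
\end{proof}

We need two more estimates. For $x,\tau>0$ and $y=1+x/\tau$,
\begin{equation}\label{sum}\sum_{0\le i\le\tau}\frac{x^i}{i!}\le y^\tau e^{x/y}\le\Big(e+\frac{ex}\tau\Big)^\tau.\end{equation}
Next, let $P$ be an orthogonal projection on the functions on $\binom{[n]}b$ that commutes with permutations of $[n]$. Its diagonal entries equal $\operatorname{rank}P/\binom nb$, and no entry is larger in absolute value. Hence
\begin{equation}\label{trace}\|P\one_W\|^2\le|W|^2\operatorname{rank}P\Big/\binom nb\qquad\text{for }W\subset\binom{[n]}b.\end{equation}

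We turn to Theorem~\ref{cross}. Put $r:=n-a-b$ and consider the bipartite disjointness graph between $X:=\binom{[n]}a$ and $Y:=\binom{[n]}b$. In this section only, $d:=\binom{b+r}r$ is the degree in $X$. The degree in $Y$ is $d':=\binom{a+r}r\le d$, and $|X|/|Y|=d'/d$. For large $b$ we have $n\le3b$, $d\ge n^2/18$ and $\ln d=o(n)$. Two distinct vertices of $X$ have at most $dr/(b+r)=o(d)$ common neighbours.

First, \eqref{ci2} implies \eqref{ci} for $2\le r=o(b)$. Indeed, $2^{|X|}+2^{|Y|}-1$ pairs have an empty family, $|X|2^{-d}\to0$, and $|Y|-|X|\to\infty$ if $a<b$. Theorem~\ref{fk} covers the larger values of $r$.

The lower bound in \eqref{ci2} comes from the pairs with $|A|=1$ and $|B|\ge2$, together with their mirror images if $a=b$.

For the upper bound, call $A\subset X$ {\it admissible} if $|A|\ge2$ and either $a<b$ or $|N(A)|\le0.9|Y|$. If $a=b$ and both $|N(A)|$ and $|N(B)|$ exceed $0.9|Y|$, then $|A|,|B|<0.1|Y|$. There are at most $2^{0.95|Y|}$ such pairs, which is negligible. Each $A$ has $2^{|Y|-|N(A)|}$ partners $B$, so it suffices to prove
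\begin{equation}\label{goal}\sum_{A\text{ admissible}}2^{-|N(A)|}=o(2^{-d}).\end{equation}

Let $M$ be the $X\times Y$ adjacency matrix. The non-zero eigenvalues of $M^TM$ are $s_j=\binom{n-a-j}{b-j}\binom{n-b-j}{a-j}$ for $0\le j\le a$, with multiplicities $\binom nj-\binom n{j-1}$, and $s_0=dd'$ belongs to the constants (see \cite{W}). Since $s_{j+1}/s_j\le(b-j)/(b+r-j)$, we have $s_1\le(1-r/n)d^2$ and $s_j\le(1-j/n)d^2$.

Put $\eps:=10^{-5}$. Let $A$ be admissible, $g:=|N(A)|$ and $W\subset N(A)$. We claim that
\begin{equation}\label{gap}\|M\one_W\|^2\le(1-\gamma)d^2|W|,\end{equation}
where we may always take $\gamma=1/(5n)$, and we may take an absolute constant $\gamma=\gamma_0>0$ if $a<b/2$ or $g\le e^{-\eps n}|Y|$.

For $a<b$ the first assertion follows from $s_0\le(1-r/n)d^2$. For $a=b$ it follows because at least a tenth of $\|\one_W\|^2$ is orthogonal to the constants. If $a<b/2$, then $s_0\le d^2/2$. Finally, if $g\le e^{-\eps n}|Y|$, choose $j=\Omega(n)$ with $j\le n/2$ and $\binom nj\le e^{\eps n/2}$, and apply \eqref{trace} to the projection onto the eigenspaces of the $s_i$ with $i\le j$.

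We now construct containers. Put $h:=d/20$. Starting from $T=\emptyset$, add to $T$ a vertex of $A$ with more than $h$ neighbours outside $N(T)$, as long as there is one. Then $|T|\le g/h$, and $A$ lies in the set $S$ of vertices of $X$ with at most $h$ neighbours outside $N(T)$. Counting edges gives $|S|\le2|N(T)|\le2g$. Next, starting from $U=\emptyset$, add to $U$ a vertex of $Y\setminus N(A)$ with more than $h$ neighbours in $S\setminus N(U)$, as long as there is one. Then $|U|\le2g/h$. The pair $(T,U)$ determines
$$S':=S\setminus N(U)\supset A,\qquad W:=N(T)\cup\{y:\deg_{S'}(y)>h\}\subset N(A).$$

The graph between $S'$ and $Y\setminus W$ has maximum degree at most $h$. If it has $f$ edges, then by \eqref{gap}
$$d|S'|-f=\langle\one_{S'},M\one_W\rangle\le\tfrac d2\big(|S'|+(1-\gamma)|W|\big).$$
By Lemma~\ref{jan} with $\lambda=1$, the families $A$ with given $g,T,U$ contribute at most $2^{|S'|-|W|-2f/d}\le2^{-\gamma|W|}$ to \eqref{goal}. If $|W|<g/4$, then $|S'|\le2|W|<g/2$, and they contribute at most $2^{-g/2}$. Counting the pairs $(T,U)$ by \eqref{sum}, we see that the admissible families with given $g$ contribute at most
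\begin{equation}\label{gsum}\exp\Big(\frac{80g}d\ln\frac{d|Y|}g\Big)\,2^{-\gamma g/4}.\end{equation}
Put $K:=10/\gamma_0$ and distinguish three cases.

\medskip
{\boldmath\bf $a\ge b/2$ and $g>e^{-\eps n}|Y|$.} With $\gamma=1/(5n)$, the bound \eqref{gsum} is at most $e^{-g/(60n)}$. Also $|Y|/d\ge(n/(n-b))^a\ge e^{n/10}$, so $g\ge de^{n/11}$. The sum over these $g$ is $o(2^{-d})$.

\medskip
{\boldmath\bf All other $g\ge Kd$.} Here $\gamma=\gamma_0$, and the first factor in \eqref{gsum} is $e^{O(g/n)}$. So \eqref{gsum} is at most $2^{-\gamma_0g/5}$, and the sum is $O(2^{-2d})$.

\medskip
{\boldmath\bf $g<Kd$.} Since codegrees are $o(d)$, we have $|A|\le K+1$ and $g\ge(2-o(1))d$. There are $2^{O(n)}=2^{o(d)}$ such families, and they contribute $2^{-(2-o(1))d}$.

\medskip
This proves \eqref{goal} and Theorem~\ref{cross}.\qed

\section{Intersecting families}\label{s3}

We return to $d=\binom{n-k-1}{k-1}$ and assume that $n>2k\ge4$ and $n$ is large. Intersecting families are the independent sets of the Kneser graph on $V:=\binom{[n]}k$. Its degree is $\Delta:=d(n-k)/k\le nd$, and we denote its adjacency matrix by $M$. Let $Y_i$ be the star with centre $i$, and put $\kappa:=k^2/n$. We have $d\ge n-k-1$ and
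\begin{equation}\label{Dd}e^{\kappa/2}\le\frac Dd=\prod_{i=1}^{k-1}\frac{n-i}{n-k-i}\le e^{7\kappa},\end{equation}
where for $n<3k$ the upper bound follows from $D\le2^n$. We call $k\ge C_0\sqrt n\ln n$ the {\it main range}. There $\kappa\ge C_0^2\ln^2n$, so $e^{\Omega(\kappa)}$ exceeds every fixed power of $n$.

We use two known results.

\begin{thm}[Lov\'asz \cite{L}]
The functions on $V$ split into orthogonal $S_n$-invariant spaces $E_0,\ldots,E_k$, where $E_0$ consists of the constants and $\dim(E_0+\dots+E_j)=\binom nj$. The matrix $M$ acts on $E_j$ as the scalar $\theta_j=(-1)^j\binom{n-k-j}{k-j}$.
\end{thm}

\begin{thm}[Das, Tran \cite{DT}]\label{dt}
There is an absolute constant $C>1$ such that the following holds for $n>2k\ge4$. If $|S|=(1-\alpha)D$, $e(S)\le\beta Dd$ and $\max\{2|\alpha|,\beta\}\le\frac{n-2k}{(20C)^2n}$, then $|S\triangle Y_i|\le C(\alpha+2\beta)\frac n{n-2k}D$ for some $i$.
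\end{thm}

For $i>j\ge1$ we have $|\theta_i|/d\le1-j/k$, and also $|\theta_i|/d\le1/2$ if $n\ge3k$. Take $j=1$ if $n\ge3k$, and $j=\lceil\eps k\rceil$ with small $\eps$ otherwise. This shows that for each fixed $\delta>0$ there is $\eps>0$ such that, in the main range, the projection $P_\delta$ onto $E_0+\dots+E_j$ satisfies
\begin{equation}\label{cut}\operatorname{rank}P_\delta\le e^{\delta\kappa},\qquad\|Mf\|\le(1-\eps)d\|f\|\quad\text{for }f\in\ker P_\delta.\end{equation}

We first deduce Corollary~\ref{thr} from Theorem~\ref{main}. For $m\le D-d+1$,
\begin{equation}\label{mu}\mu=\frac{n-k}k\,m\prod_{i=1}^{m-1}\Big(1-\frac{d-1}{D-i}\Big)=\frac{n-k}k\,m\prod_{i=1}^{d-1}\Big(1-\frac{m-1}{D-i}\Big).\end{equation}
Thus $\mu$ is log-concave in $m$. For $m\le\kappa D/(20d)$ we have $m\le D/2$ and $\mu\ge me^{-3md/D}$. Checking the two endpoints with \eqref{Dd}, we get that in the main range
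\begin{equation}\label{mularge}\mu\to\infty\quad\text{uniformly for }2\log_2n\le m\le\kappa D/(20d).\end{equation}
Let $x>0$ be fixed. If $n\ge2k+2$ and $m\sim xm_0$, then $m=o(D)$, and \eqref{mu} gives $\mu=(D/d)^{1-x+o(1)}$. If $n=2k+1$ and $m\sim xD$ with $x<1$, then $\mu=(4(1-x)+o(1))^k$. Together with log-concavity, this proves the corollary.

\medskip
{\bf The lower bound.} We work in the main range with $m\ge2\log_2n$. Fix $J\ge1$. For $0\le j\le J$ consider triples $(i,A,B)$, where $A\subset V\setminus Y_i$ is intersecting, $|A|=j$, $B\subset Y_i\setminus N(A)$ and $|B|=m-j$. Since $\Delta/\binom{n-1}k=d/D\to0$, there are $(1-o(1))\binom{n-1}k^j/j!$ choices of $A$ for each $i$. Each leaves at least $\binom{D-jd}{m-j}$ choices of $B$.

Given $i$ and $A$, an element $i'\ne i$ lies in at most $D/2$ of the $(1-o(1))D$ sets available for $B$. So the proportion of $B$ for which some $i'\ne i$ is missed by at most $J$ members is at most $nm^J0.51^{m-2J}=o(1)$. For every other $B$, the element $i$ is the only one missed by at most $J$ members of $A\cup B$. Hence $A\cup B$ determines the triple, and it is non-trivial if $j\ge1$. Taking $j=0$, we see that there are $(1+o(1))n\binom Dm$ trivial families of size $m$. Moreover, uniformly in $m$,
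\begin{equation}\label{low}I_m(n,k,\ge1)\ge(1-o(1))\,n\sum_{j=1}^J\frac1{j!}\binom{n-1}k^j\binom{D-jd}{m-j}.\end{equation}
The term $j=1$ equals $\mu\binom Dm$. This proves Theorem~\ref{main} when $\mu\to\infty$. By passing to subsequences, it remains to prove \eqref{im}.

\medskip
{\bf Families far from every star.} Fix $\lambda>0$, let $p,\ell,z$ be as in Section~\ref{s2}, and put $L:=\ell d$. The {\it weight} of a family $F$ is $\lambda^{|F|}(1+\lambda)^{-D}$, so the subfamilies of a star have total weight $1$.

Put $h:=d/40$, and call $S\subset V$ {\it sparse} if it induces a graph of maximum degree at most $h$. For $S\subset V$ and intersecting $F$ define
$$\Phi(S):=D-|S|+4e(S)/d,\qquad\varphi(F):=\min\{\Phi(S):S\supset F,\ S\text{ sparse}\}.$$
Taking $S=F$ shows that $\varphi(F)\le D$. By Lemma~\ref{jan},
\begin{equation}\label{zS}z(S)\le(1+\lambda)^{D-\Phi(S)}\qquad\text{if $S$ is sparse and }L\ge40.\end{equation}

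Let $Q:=\mathrm{Id}+M/d-\one_V\one_V^T/D$. This matrix vanishes on $E_0$ and acts as $1+\theta_j/d\in[0,2]$ on $E_j$ for $j\ge1$. Writing $Q(S):=\langle\one_S,Q\one_S\rangle=|S|+2e(S)/d-|S|^2/D\ge0$, we have
$$\Phi(S)=Q(S)+(D-|S|)^2/D+2e(S)/d.$$
Hence $Q(S)$, $2e(S)/d$ and $\big||S|-D\big|$ are all at most $\Phi(S)$. By Theorem~\ref{dt}, there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{dt2}\Phi(S)\le\frac{(n-2k)D}{C_1n}\quad\Longrightarrow\quad|S\triangle Y_i|\le\frac{C_1n}{n-2k}\Phi(S)\ \text{ for some }i.\end{equation}

The factor $n/(n-2k)$ is too costly when $n$ is close to $2k$. We remove it by allowing a longer list of approximations.

\begin{lem}\label{list}
There are an absolute constant $K\ge1$ and a collection $\LL$ of subsets of $V$ such that every $S$ with $\Phi(S)\le D/K$ satisfies $|S\triangle S_0|\le K(\Phi(S)+1)$ for some $S_0\in\LL$. Here $|\LL|=n$ if $n\ge3k$, and $\ln|\LL|\le e^{\kappa/10}$ if $n<3k$.
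\end{lem}
\begin{proof}
For $n\ge3k$ take the stars and use \eqref{dt2}. For $n<3k$ let $P:=P_{1/20}$. In the range of $P$, choose a $1$-net of the ball of radius $\sqrt{|V|}$ with at most $(3\sqrt{|V|})^{\operatorname{rank}P}$ points. Let $\LL$ consist of the sets $\{v:f(v)\ge1/2\}$ with $f$ in the net. By \eqref{cut}, $\|\one_S-P\one_S\|^2\le Q(S)/\eps$. So some $f$ in the net has $\|\one_S-f\|^2\le2\Phi(S)/\eps+2$. For the corresponding $S_0$, each vertex of $S\triangle S_0$ contributes at least $1/4$ to this squared norm.
\end{proof}

The next lemma turns an approximation into a container.

\begin{lem}\label{fix}
Let $F\subset S$ with $S$ sparse, and suppose that $\Phi(S)\le u$ and $|S\triangle S_0|\le u$, where $u\le D/20$. There is $T\subset F\cap N(S_0)$ with $|T|\le u/h$ such that
$$S':=\{v\in V:\deg_{S_0\setminus N(T)}(v)\le2h\}$$
contains $F$ and satisfies $|S'\setminus S_0|\le80u$ and $|S'|\le D+83u$.
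\end{lem}
\begin{proof}
Start with $T=\emptyset$. While some $v\in F$ has more than $2h$ neighbours in $U:=S_0\setminus N(T)$, add $v$ to $T$. At the end $F\subset S'$. Each step removes from $U$ at most $h$ vertices of $S$, and therefore more than $h$ vertices of $S_0\setminus S$. Hence $|T|\le u/h$, $|U\triangle S|\le2u$ and $\big||U|-D\big|\le3u$.

Since the eigenvalues of $Q$ lie in $[0,2]$, we get $Q(U)\le2Q(S)+4|U\triangle S|\le10u$ and $\|Q\one_U\|^2\le20u$. For $v\in S'\setminus U$,
$$(Q\one_U)(v)=\deg_U(v)/d-|U|/D\le-1/2.$$
Thus $|S'\setminus U|\le80u$, which gives both bounds.
\end{proof}

\begin{lem}\label{far}
There are absolute constants $c\in(0,1/2)$ and $C_2$ with the following property. Suppose that $L\ge C_2\ln^2n$, $t\ge\max\{d/(6C_1),|V|e^{-cL}\}$ and $\ell t\ge4\ln|\LL|$. Then the intersecting families with $\varphi(F)\ge t$ have total weight at most $2e^{-\ell t/2}$.
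\end{lem}
\begin{proof}
By summing over $t,2t,4t,\ldots$, it suffices to bound the weight of the families with $t\le\varphi(F)<2t$ by $e^{-\ell t/2}$. We may assume $t\le D$. We first find a container $S'\supset F$ determined by a small set $T\subset F$ and at most one member of $\LL$.

If $t\le D/(60K)$, take a sparse $S\supset F$ with $\Phi(S)<2t$, and apply Lemmas~\ref{list} and~\ref{fix} with $u=3Kt$. This gives $|T|=O(t/d)$ and $|S'|\le D+O(t)$.

If $t>D/(60K)$, use the Kleitman--Winston algorithm. Start with $U=V$ and $T=\emptyset$. While $|U|\ge2D$, delete the first vertex $v$ of maximum degree in $U$, with respect to a fixed order. If $v\in F$, also add $v$ to $T$ and delete its neighbours. Since $Q(U)\ge0$, the degree of $v$ in $U$ is at least $d|U|/(2D)$. Hence $|T|\le(2D/d)\ln n+1$. The final $U$ is determined by $T$, and $S':=U\cup T$ contains $F$ and has size at most $2D+|T|$.

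In both cases we now refine $S'$. Start with $T'=\emptyset$ and write $U':=S'\setminus N(T')$; this set always contains $F$. While $|U'|>D-t$ and some $v\in F$ has more than $h$ neighbours in $U'$, add $v$ to $T'$. If there are any steps, there are at most $(|S'|-D+t)/h+1$ of them.

If $|U'|\le D-t$ at the end, put $S'':=U'$. Otherwise put $S'':=\{v\in U':\deg_{U'}(v)\le h\}$. In the latter case $S''$ is sparse and contains $F$, so $\Phi(S'')\ge\varphi(F)\ge t$. By \eqref{zS}, in either case
$$F\subset S'',\qquad z(S'')\le(1+\lambda)^{D-t}.$$

For an absolute constant $K'\ge1$ we have $|T\cup T'|\le\tau$, where $\tau:=K't/d$ if $t\le D/(60K)$ and $\tau:=K'(t/d)\ln n$ otherwise. For any $R$, the sum of $\lambda^{|F|}$ over the independent $F$ with $R\subset F\subset S''$ is at most $p^{|R|}z(S'')$. A set of size $i$ is a union $T\cup T'$ in $3^i$ ways. So, by \eqref{sum} and $pd\le L$, the total weight is at most
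$$|\LL|e^{-\ell t}\sum_{i\le\tau}\frac{(3p|V|)^i}{i!}\le|\LL|\exp\Big(\tau\ln\frac{10L|V|}t-\ell t\Big).$$
If $t\le D/(60K)$, the logarithm is at most $cL+\ln(10L)\le L/(4K')$ for small $c$. Otherwise it is at most $\ln(600KnL)\le L/(4K'\ln n)$ for large $C_2$. In both cases the exponent is at most $-3\ell t/4$, and $|\LL|\le e^{\ell t/4}$.
\end{proof}

We fix $C_0\ge1$ with $C_0^2\ge25C_2$.

\begin{proof}[Proof of Theorem~\ref{small}]
Here $n\ge3k$ and $\kappa\le C_0^2\ln^2n$. By Theorem~\ref{hm} we may assume $m<D$. Choose $\lambda$ so that $p=m/D$; then $L\ge md/D\ge C\ln^2n$. Put $t:=d/(6C_1)$.

If $S$ is sparse and $\Phi(S)<t$, then $|S\triangle Y_i|<d/2$ for some $i$ by \eqref{dt2}. A vertex of $S\setminus Y_i$ would have more than $h$ neighbours in $S$, so $S\subset Y_i$. Thus every non-trivial intersecting $F$ has $\varphi(F)\ge t$.

For large $C$, Lemma~\ref{far} applies by \eqref{Dd}, and these families have weight at most $2e^{-L/(12C_1)}$. The $m$-subfamilies of one star have weight $\binom Dmp^m(1-p)^{D-m}\ge(8m)^{-1/2}$. Since $m\le Le^{7\kappa}$, the ratio of the two weights tends to $0$ if $C$ is large.
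\end{proof}

From now on we are in the main range and assume $L\ge\kappa/25$. Put $\delta:=c/100$.

\begin{lem}\label{glob}
The intersecting families $F$ with $|N(F)\cap Y_i|>De^{-\delta\kappa}$ for all $i$ have total weight at most $e^{-nL}$.
\end{lem}
\begin{proof}
Put $t:=De^{-2\delta\kappa}$. Then $t\ge|V|e^{-cL}$, and $t/d\ge e^{0.4\kappa}$ by \eqref{Dd}. So Lemma~\ref{far} bounds the weight of the families with $\varphi(F)\ge t$ by $2e^{-\ell t/2}$.

If $\varphi(F)<t$, then by \eqref{dt2} we can apply Lemma~\ref{fix} with $u:=C_1nt$ and $S_0=Y_i$ for some $i$. It gives $T\subset F\setminus Y_i\subset S'\setminus Y_i$, and the last set has size at most $80u$. Given $F\setminus Y_i$, the rest of $F$ lies in a subset of $Y_i$ of size at most $D-De^{-\delta\kappa}$. By \eqref{sum},
$$\sum_{|T|\le u/h}p^{|T|}\le(L|V|/u)^{u/h}\le e^{40\ell u}.$$
So these families have weight at most $n\exp\big(\ell(120u-De^{-\delta\kappa})\big)\le ne^{-\ell t}$. Since $\ell t\ge Le^{0.4\kappa}$, the lemma follows.
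\end{proof}

{\bf Families close to a star.} Fix a star $Y$ and put $X:=V\setminus Y$. For $A\subset X$ define
$$\Gamma(A):=N(A)\cap Y,\qquad w(A):=\lambda^{|A|}(1+\lambda)^{-|\Gamma(A)|}.$$
The intersecting families $F$ with $F\setminus Y=A$ have total weight at most $w(A)$. Call $A$ {\it small} if $A\ne\emptyset$ and $|\Gamma(A)|\le De^{-\delta\kappa}$. The one-element sets $A$ contribute $\nu:=|X|\lambda e^{-L}$. Since $\nu\ge e^{-L}$, the bound in Lemma~\ref{glob} is $o(\nu/|V|)$.

\begin{lem}\label{loc}
{\rm(a)} If $L\le n^{3/2}$, then $\sum_{A\text{ small}}w(A)\le\exp((1+o(1))\nu)-1$.

{\rm(b)} If $L\ge n^{3/2}$, then $\sum_{A\text{ small},\,|A|\ge2}w(A)=o(\nu/|V|)$.
\end{lem}
\begin{proof}
Let $W\subset Y$ with $|W|\le De^{-\delta\kappa}$. By \eqref{trace} and \eqref{cut}, applied to $P_{\delta/2}$,
$$\sum_{x\in X}\deg_W(x)^2=\|M\one_W\|^2\le\big(\Delta^2e^{-\delta\kappa/2}+(1-\eps)^2d^2\big)|W|\le(1-\eps)d^2|W|.$$
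Hence there is an absolute constant $\theta\in(0,1/10)$ such that
\begin{equation}\label{exp}\big|\{x\in X:\deg_W(x)\ge(1-2\theta)d\}\big|\le(1-\theta)|W|.\end{equation}

For $x,x'\in X$ put
$$\omega(x,x'):=\frac{|\Gamma(x)\cap\Gamma(x')|}d,\qquad\omega_2(x,x'):=\sum_{y\in X}\omega(x,y)\omega(y,x').$$
These symmetric matrices have row sums $\Delta$ and $\Delta^2$. So $\Omega:=\omega+\omega_2/d$ has row sums at most $2n^2d$. If $|x'\setminus x|=i$, then
\begin{equation}\label{codeg}\omega(x,x')=\frac1d\binom{n-k-1-i}{k-1}\le\Big(\frac{n-2k}{n-k-1}\Big)^i\le\Big(1-\frac kn\Big)^i.\end{equation}

Call distinct $x,x'$ {\it close} if $\omega(x,x')\ge\theta/2$. Each $x$ is close to at most $d/n^2$ sets. Indeed, if $n-2k<\theta k/2$, there are no close pairs. Otherwise $d\ge2^{\theta k/2}$, while \eqref{codeg} shows that $x$ is close to at most $n^{O(n/k)}=e^{O(\sqrt n)}$ sets.

Let $A$ be small and put $\eta:=n^{-2}$. Starting from $T_1=\emptyset$, add to $T_1$ a vertex $x\in A\setminus T_1$ with $\sum_{x'\in T_1}\Omega(x,x')\le\eta$, as long as there is one. Put $j:=|T_1|\ge1$ and $W_1:=\Gamma(T_1)$. By construction,
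$$|W_1|\ge(1-\eta)dj,\qquad\sum_{x',x''\in T_1,\ x'\ne x''}\omega_2(x',x'')\le2\eta dj.$$
Also $A\setminus T_1$ lies in $R:=\{x\in X:\sum_{x'\in T_1}\Omega(x,x')>\eta\}$, and $|R|\le2n^4dj$.

Next, starting from $T_2=\emptyset$, add to $T_2$ a vertex of $A$ with more than $\theta d$ neighbours in $Y\setminus\Gamma(T_1\cup T_2)$, as long as there is one. Then $T_2\subset R\setminus T_1$, and $W_2:=\Gamma(T_2)\setminus W_1$ has size at least $\theta d|T_2|$. Every vertex of $A$ has at least $(1-\theta)d$ neighbours in $W_1\cup W_2$. So $A\subset S_1\cup S_2$, where
$$S_1:=\{x\in X:\deg_{W_1}(x)\ge\theta d\},\qquad S_2:=\{x\in X:\deg_{W_2}(x)\ge(1-2\theta)d\}.$$
By \eqref{exp}, $|S_2|\le(1-\theta)|W_2|$.

A vertex $x\in S_1\setminus T_1$ has $\sum_{x'\in T_1}\omega(x,x')\ge\theta$. So either it is close to a member of $T_1$, or
$$\sum_{x',x''\in T_1,\ x'\ne x''}\omega(x,x')\omega(x,x'')\ge\theta^2/2.$$
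Summing over $x$ gives $|S_1\setminus T_1|\le\eta dj+4\eta dj/\theta^2\le5\eta dj/\theta^2$.

Put $\xi:=6\eta L/\theta^2$. The sum of $w(A)$ over the $A$ with given $T_1,T_2$ is at most
\begin{equation}\label{T12}\lambda^jp^{|T_2|}(1+\lambda)^{|S_1\setminus T_1|+|S_2|-|W_1|-|W_2|}\le\big(\lambda e^{-L+\xi}\big)^j\big(pe^{-\theta^2L}\big)^{|T_2|}.\end{equation}
The sum of the last factor over $T_2\subset R$ is at most $e^{j\zeta}$, where $\zeta:=2n^4Le^{-\theta^2L}\le e^{-\theta^2L/2}$. Hence the small $A$ with $|T_1|=j$ contribute at most $(\nu e^{\xi+\zeta})^j/j!$. If $L\le n^{3/2}$, then $\xi+\zeta=o(1)$, and (a) follows.

If $L\ge n^{3/2}$, then $\nu\le|V|e^{\ell-L}\le e^{-L/2}$, so the terms with $j\ge2$ contribute at most $\nu e^{-L/3}$. By \eqref{T12}, those with $j=1$ and $T_2\ne\emptyset$ contribute at most $\nu e^\xi(e^\zeta-1)\le\nu e^{-\theta^2L/3}$. Finally, suppose that $j=1$, $T_2=\emptyset$ and $|A|\ge2$. Then $A\subset S_1$, and $|\Gamma(A)|\ge(1+k/n)d$ by \eqref{codeg}. These sets contribute at most $\nu e^{\xi-kL/n}\le\nu e^{-k\sqrt n/2}$. Since $|V|\le\min\{2^n,n^k\}$, all three bounds are $o(\nu/|V|)$.
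\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Outside the main range, Theorem~\ref{fk} applies. In the main range take $\lambda=1$. Since $n\ge2k+2$, we have $d\ge\binom{n-k-1}2$, and so $L\ge n^{3/2}$. Lemmas~\ref{glob} and~\ref{loc}(b) give $I(n,k,\ge1)\le(1+o(1))n\nu2^D$, which is the upper bound in \eqref{i2}. For the lower bound, sum \eqref{low} with $J=1$ over $m\ge2\log_2n$.
\end{proof}

\begin{proof}[Proof of \eqref{im}]
Let $\mu=O(1)$. By Theorem~\ref{hm} we may assume $m\le D-d+1$, since otherwise both sides vanish. Choose $\lambda$ so that $p=(m-1)/(D-d+1)$. By \eqref{mularge}, $L\ge pd\ge\kappa/25$.

Put $\Lambda:=\lambda^{-m}(1+\lambda)^D$. Let $\pi(g,a)$ be the probability that a binomial variable with parameters $D-g$ and $p$ equals $m-a$. For $A\subset X$,
$$\binom{D-|\Gamma(A)|}{m-|A|}=\Lambda\,w(A)\,\pi(|\Gamma(A)|,|A|).$$
In particular, $\binom Dm=\Lambda\pi(0,0)$ and $\mu\binom Dm=\Lambda\nu\pi(d,1)$. By Lemma~\ref{glob},
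\begin{equation}\label{up}I_m(n,k,\ge1)\le\Lambda\Big(o(\nu/|V|)+n\sum_{A\text{ small}}w(A)\,\pi(|\Gamma(A)|,|A|)\Big).\end{equation}

\medskip
{\boldmath\bf $L\ge n^{3/2}$.} By the choice of $p$, the value $m-1$ is a mode of the binomial distribution with parameters $D-d$ and $p$. So $\pi(d,1)\ge1/|V|$. Now \eqref{up}, Lemma~\ref{loc}(b) and \eqref{low} give $I_m(n,k,\ge1)\sim n\mu\binom Dm$.

It remains to check that $\mu\to0$. Put $f:=1-(m-1)/D$, so that $\mu\le|V|f^{d-1}$ by \eqref{mu}. If $\mu$ were bounded away from $0$ along a subsequence, we would have $f^{d-1}\ge e^{-n}$. Since $d-1\ge n/3$, this gives $f\ge e^{-3}$ and $(1-f)d=O(n)$. As $p\sim1-f$, we would get $L=O(pd)=O(n)$, a contradiction.

\medskip
{\boldmath\bf $L<n^{3/2}$.} Put $\sigma^2:=Dp(1-p)$. If $p\le1/2$, then $\sigma^2\ge LD/(4d)\ge e^{\kappa/2}$. If $p>1/2$, then $1-p=e^{-L/d}\ge e^{-3\sqrt n}$, while $D\ge2^{k-1}$. In both cases $\sigma\ge n^2$.

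Let $\pi_0$ be the maximum of the normal density with variance $\sigma^2$. The local limit theorem for the binomial distribution gives $\pi(g,a)\le(1+o(1))\pi_0$, uniformly for $g\le De^{-\delta\kappa}$ and all $a$. For fixed $j\ge0$ we have $m-j-(D-jd)p=O(L)=o(\sigma)$, and so $\pi(jd,j)\sim\pi_0$.

In particular, $\mu\sim\nu$. Since $\pi_0\ge1/|V|$ and $\mu=O(1)$, the upper bound in \eqref{im} follows from \eqref{up} and Lemma~\ref{loc}(a). Also,
$$\binom{n-1}k^j\binom{D-jd}{m-j}=\Lambda\nu^j\pi(jd,j)\sim\mu^j\binom Dm.$$
Substituting this in \eqref{low} and letting $J\to\infty$ gives the lower bound. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
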